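\documentclass[twocolumn,amsmath,amssymb,nofootinbib]{revtex4-1}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\im}{\mathrm{Im}}

\begin{document}
\allowdisplaybreaks

\title{No smooth beginning for spacetime without a change of sign}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
Feldbrugge, Lehners and Turok argued that a smooth beginning of the universe cannot have both the suppressed weighting demanded by the Lorentzian path integral and damped perturbations. Their theorem concerns homogeneous, isotropic backgrounds. We extend it to fully complex saddle points of any topology, with no symmetry and any number of scalar fields, under a sign condition on the complex volume element. Wherever their weighting is suppressed and stationary, infinitely many gravitational wave modes are unsuppressed. The amplitude therefore has no peak, even at finite inhomogeneity. We also show that the sign condition cannot be dropped. We give an exact, smooth, closed inflationary saddle point whose weighting is suppressed and whose physical perturbations are all damped.
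\end{abstract}
\maketitle

In this Letter we ask which smooth beginnings of the universe are excluded by the argument of Feldbrugge, Lehners and Turok (FLT)~\cite{FLT}. The no boundary~\cite{HH} and tunneling~\cite{V} proposals assign to a final 3-metric $h$ and final fields $\varphi_1$ the amplitude
\begin{equation}
G=\int^{h,\varphi_1}[dg][d\varphi]\,e^{iS/\hbar}.
\end{equation}
A saddle point contributes with modulus $e^{W/\hbar}$, where $W=\re(iS)$. If the defining integral runs over real Lorentzian fields, Picard-Lefschetz theory admits only saddles with $W\le0$~\cite{LQC}. FLT showed that the suppressed de Sitter saddle reverses the usual Wick rotation, which makes its tensor perturbations inverse Gaussian. They proved the same for a barotropic fluid with a real bounce, for all modes if $\rho>0$ and $w>-17/3$ in the Euclidean region. They then argued that, at short wavelengths, suppression implies instability for every complex homogeneous, isotropic background.

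Later work has examined other lapse contours and backreaction~\cite{NoRescue}, biaxial Bianchi IX metrics~\cite{DD,Incons}, a rolling scalar~\cite{JLM}, modified dispersion relations~\cite{Matsui} and other dimensions~\cite{Honda}. All of it starts from homogeneous backgrounds. The known ways around the problem change the initial condition, either by admitting singular modes~\cite{VY} or by fixing an imaginary momentum, which removes the bound on $W$~\cite{DLS,Lehners}. Without symmetry, it is known that the sign of $\re\sqrt g$ governs the convergence of matter path integrals~\cite{HalHar,KSW}, and that in pure gravity the late time weighting is proportional to the real part of the 4-volume~\cite{Cotler}. These facts do not settle the behavior of gravitons, whose action is indefinite and whose Dirichlet problem is not elliptic~\cite{WittenBC}.

We obtain three results. First, for $O(4)$ symmetric saddles with any scalar potential $V$, an exact sum rule ties $W$ to the imaginary part of the lapse. We also remove FLT's restriction on the equation of state. Second, suppression alone does not imply instability. We exhibit a smooth saddle with $W<0$ on which every physical perturbation is damped, while its unstable partner has $W>0$. Third, and this is our main theorem, the obstruction does hold with no symmetry at all, provided $\re(\sqrt g\,V)$ keeps one sign. The saddle may be any exact solution, so its inhomogeneities enter with their full backreaction. Like FLT in their general argument, we take $W\le0$ as the input from Picard-Lefschetz theory. We do not compute intersection numbers.\\

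We begin with definitions, setting $8\pi G=1$. A saddle point is a compact real 4-manifold $M$, with boundary $\Sigma$, carrying a smooth, complex, nondegenerate metric $g$ and complex scalars $\varphi$ which solve the field equations of
\begin{equation}
S_E\equiv-iS=-\!\int_M\!\sqrt g\left[\tfrac12R-\tfrac12(\partial\varphi)^2-V\right]-\!\int_\Sigma\!\sqrt h\,K .
\label{action}
\end{equation}
The potential is holomorphic, and real for real $\varphi$. A continuous branch of $\sqrt g$ is part of the data, as is the choice of time contour. The final data $(h,\varphi_1)$ are real, with $h$ positive. Near $\Sigma$ we use a real coordinate $\tau\le0$, vanishing on $\Sigma$, and write
\begin{equation}
ds^2=\mathcal N^2d\tau^2+h_{ij}(dx^i+\beta^id\tau)(dx^j+\beta^jd\tau),\nonumber
\end{equation}
with $\sqrt g=\mathcal N\sqrt h$. The unit normal is $n=(\partial_\tau-\beta^i\partial_i)/\mathcal N$, and $K_{ij}=\frac12\mathcal L_nh_{ij}$. The derivative of the on-shell action $S_E$ with respect to the final data is
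\begin{equation}
\Pi=\sqrt h\left(\tfrac12(K^{ij}-Kh^{ij}),\ n\cdot\partial\varphi\right),
\label{Pi}
\end{equation}
which is $-i$ times the Lorentzian momentum. We write $D$ for the derivative with respect to $\ln\lambda$ under $h\to\lambda h$, at fixed $\varphi_1$. Thus $DS_E=-\int_\Sigma\sqrt hK$, and $DW=0$ whenever the final Lorentzian momenta are real.

For a perturbation $k=(\delta g,\delta\varphi)$, let $k|$ be the induced change of the final data. Let $Lk$ and $\Pi k$ be the linearizations of the Euler-Lagrange densities and of (\ref{Pi}). The symmetry of the second variation of $S_E$ gives Green's identity,
\begin{align}
&\int_\Sigma\left(k_1|\cdot\Pi k_2-k_2|\cdot\Pi k_1\right)\nonumber\\
&\qquad=\int_M\left(k_2\cdot Lk_1-k_1\cdot Lk_2\right).
\label{green}
\end{align}
We call a saddle {\it perturbable} if every smooth change $u$ of the final data is induced by a smooth solution $k_u$ of $Lk_u=0$. This is necessary if the saddle is to deform smoothly with the final data, and so assign a weighting to all perturbations. By (\ref{green}), $\int_\Sigma u_1\cdot\Pi k_{u_2}$ is symmetric and independent of the choice of $k_{u_2}$. For real $u$, the second order change in $W$ is
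\begin{equation}
W^{(2)}[u]=-\tfrac12\,\re\int_\Sigma\bar u\cdot\Pi k_u .
\label{W2}
\end{equation}
For complex $u$ the same formula gives the Hermitian form $W^{(2)}[\re\,u]+W^{(2)}[\im\,u]$. A perturbation is damped if $W^{(2)}<0$ and inverse Gaussian if $W^{(2)}>0$.\\

Consider first an $O(4)$ symmetric saddle on the ball,
\begin{equation}
ds^2=-\frac{N(t)^2}{q(t)}dt^2+q(t)\,d\Omega_3^2,\qquad 0\le t\le1,\nonumber
\end{equation}
with $q=a^2$, $q(0)=0$ and $\sqrt g\propto iNq$. In the variable $s=\int N\,dt$, the action is $S=2\pi^2\int\mathcal L\,ds$, where
\begin{equation}
\mathcal L=-\tfrac34q_{,s}^2+\tfrac12q^2\varphi_{,s}^2+3-qV.\nonumber
\end{equation}
The constraint and the $q$ equation are
\begin{equation}
\tfrac34q_{,s}^2=\tfrac12q^2\varphi_{,s}^2+qV-3,\qquad \tfrac32q_{,ss}=V-q\varphi_{,s}^2 .\nonumber
\end{equation}
They imply $\mathcal L=6-2qV$ and $(qq_{,s})_{,s}=2qV-4$, so that $\mathcal L=2-(qq_{,s})_{,s}$. Since $DS=-3\pi^2qq_{,s}$ at $t=1$, integration gives the sum rule
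\begin{equation}
W-\tfrac23DW=-4\pi^2\,\im\int_0^1N\,dt .
\label{sum}
\end{equation}
It needs neither slow roll nor a real bounce. For the FLT saddle, $\im N=3/\Lambda$ and $DW=0$, and we recover $W=-12\pi^2/\Lambda$.

A tensor harmonic $\phi$, with $l\ge2$, has the action $\frac12\int dt\,[q^2\dot\phi^2/N-Nl(l+2)\phi^2]$. On the regular solution this equals $q^2\phi\dot\phi/2N$ at $t=1$. Because $\phi(1)$ is real, we may replace $\phi$ there by $\bar\phi$. Integrating by parts then yields
\begin{equation}
W^{(2)}=\frac12\int_0^1\!dt\left[l(l+2)\,\im N\,|\phi|^2-\im\Big(\frac{q^2}{N}\Big)|\dot\phi|^2\right].
\label{allmodes}
\end{equation}
Suppose $\im N$ and $-\im(q^2/N)$ are both nonnegative, or both nonpositive, along the whole contour, and that $\im N$ does not vanish identically. Then every tensor mode has the sign of $\im\int N\,dt$. On FLT's barotropic contour $q$ is real, and $N$ is first positive imaginary and then real. Hence all tensor modes are inverse Gaussian there, with no condition on $\rho$ or $w$.\\

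Equation (\ref{sum}) constrains only the integral of $\im N$. If $\im N$ changes sign, the link between suppression and instability can break. To see this, take one scalar with the positive potential
\begin{equation}
V=\mu^2\left(10\,e^{-\varphi}+e^{-2\varphi}\right).
\end{equation}
In conformal time, $ds^2=a^2(-d\eta^2+d\Omega_3^2)$, there is the solution
\begin{equation}
a=\mu^{-1}\tan\eta\,\sec\eta,\qquad\varphi=2\ln\tan\eta .
\label{sol}
\end{equation}
With $T=\tan\eta$ and $'\equiv d/d\eta$, we have $\mathcal H\equiv a'/a=2T+1/T$ and $\varphi'=2(T+1/T)$. These satisfy
\begin{equation}
\mathcal H^2-\mathcal H'+1=\tfrac12\varphi'^2,\qquad3(\mathcal H^2+1)=\tfrac12\varphi'^2+a^2V,\nonumber
\end{equation}
which imply the scalar equation. For real $\eta$, (\ref{sol}) is six-dimensional de Sitter space reduced on a hyperbolic surface, in the spirit of Ref.~\cite{TW}. At late times it inflates, with $a$ growing as the square of proper time.

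Fix $0<\eta_1<\pi/2$ and follow the contour $\eta=\eta_1-i\ln r$, where $r$ is the radius on the closed unit ball. Put $z=e^{2i\eta}=r^2e^{2i\eta_1}$. Then $T=i(1-z)/(1+z)$ and
\begin{equation}
ds^2=-\frac{4e^{2i\eta_1}}{\mu^2}\,\frac{(1-z)^2}{(1+z)^4}\left(dr^2+r^2d\Omega_3^2\right).
\end{equation}
Since $z\ne\pm1$, the metric is smooth and nondegenerate on the whole ball, and $\varphi$ is smooth. The final momenta are real, so $W$ is stationary. We take $N\,dt=a^2d\eta=T^2dT/\mu^2$, and $T$ runs from $i$ to $T_1=\tan\eta_1$. From (\ref{sum}),
\begin{equation}
\int N\,dt=\frac{T_1^3+i}{3\mu^2},\qquad W=-\frac{4\pi^2}{3\mu^2}.
\label{Wex}
\end{equation}
The weighting is suppressed, although conformal time starts at $+i\infty$, as in the usual Wick rotation.

The perturbations can be found exactly. Put $p=l+1$. Since $a''/a=6\sec^2\eta-1$, a tensor mode $f=a\phi$ obeys $f''+(p^2-6\sec^2\eta)f=0$. The regular solution is
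\begin{equation}
f=\left(3T^2+3ipT+1-p^2\right)e^{ip\eta}.\nonumber
\end{equation}
The Wronskian $\im(\bar ff')$ is constant for real $\eta$. At $\eta=0$ it equals $p(p^2-1)(p^2-4)$. For a real final amplitude $\phi_1$ we therefore obtain
\begin{equation}
W^{(2)}=-\frac{(l-1)\,l\,(l+1)(l+2)(l+3)}{(3T_1^2+1-p^2)^2+9p^2T_1^2}\ \frac{a_1^2\phi_1^2}{2},
\label{tens}
\end{equation}
which is negative for all $l\ge2$.

For scalar modes we use Newtonian gauge, with potential $\Phi$. The linearized constraints are~\cite{MFB}
\begin{align}
\Phi'+\mathcal H\Phi&=\tfrac12\varphi'\delta\varphi,\nonumber\\
(4-p^2)\Phi&=\tfrac12\left[\varphi'\delta\varphi'+(\mathcal H\varphi'-\varphi'')\delta\varphi-\varphi'^2\Phi\right].\nonumber
\end{align}
In terms of $v=a\Phi/\varphi'$ they give
\begin{equation}
v''+\left[p^2-4-\tfrac12\varphi'^2-\varphi'(1/\varphi')''\right]v=0.\nonumber
\end{equation}
Here $\varphi'=4/\sin2\eta$, so the bracket is $p^2-8\csc^22\eta$. The regular solution is
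\begin{equation}
v=(p+2i\cot2\eta)\,e^{ip\eta},\qquad\im(\bar vv')=p(p^2-4).\nonumber
\end{equation}
Inserting the mode into (\ref{W2}), and then using the two constraints, we find
\begin{align}
W^{(2)}&=-\tfrac12a^2\,\im\left[\overline{\delta\varphi}\,(\delta\varphi'-\varphi'\Phi)\right]\nonumber\\
&=-2(p^2-4)\,\im(\bar vv')=-2p\,(p^2-4)^2 .
\label{scal}
\end{align}
This is negative for all $l\ge2$, and also for the homogeneous mode $l=0$.

All remaining final data, including the vector harmonics and the $l=1$ scalars, are induced by diffeomorphisms, since $\varphi'\ne0$. They drop out of $W^{(2)}$, which on a real Lorentzian slice is the gauge invariant symplectic product. The saddle is also perturbable. Indeed, each mode above is built from harmonic polynomials and smooth tensors on the ball, with coefficients polynomial in $p$ up to a phase. Its gauge invariant final amplitude is likewise a polynomial in $p$ times a phase, and cannot vanish because $W^{(2)}\ne0$. The mode sum thus converges smoothly for any smooth $u$.

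We conclude that {\it this saddle is smooth and suppressed, and all its physical perturbations are damped}. On the conjugate contour, which starts at $\eta=-i\infty$, the signs of (\ref{Wex})--(\ref{scal}) for $W$ and $W^{(2)}$ are reversed. The requirement $W\le0$ thus discards the unstable saddle and keeps the stable one. This is a counterexample to the inference, at the end of Ref.~\cite{FLT}, that suppression always forces the reversed continuation.

Published formulae show that pure gravity can behave in the same way. A conformally compact Einstein metric on $M$, normalized to $R_{ab}=-3g_{ab}$, continues to a late time saddle with $W=9V_{\rm ren}/\Lambda$ for the usual Wick rotation~\cite{Cotler}. Here $V_{\rm ren}$ is its renormalized volume. Anderson's identity~\cite{Anderson} turns this into
\begin{equation}
W=\frac{12\pi^2}{\Lambda}\chi(M)-\frac{3}{8\Lambda}\int_M\sqrt g\,C_{abcd}C^{abcd},\nonumber
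\end{equation}
where $\chi$ is the Euler number and $C_{abcd}$ the Weyl tensor of the real metric. Let $M$ be a disk times a closed hyperbolic surface with metric $d\sigma^2$, so that $\chi<0$. The hyperbolic metric $dr^2+\sinh^2r\,d\vartheta^2+\cosh^2r\,d\sigma^2$ then has $W<0$, and it maximizes $W$ among all such saddles on $M$.\\

We now show that a change of sign is the only way for a suppressed saddle to become a peak. The theorem is as follows.

{\it Let a perturbable saddle point satisfy $W\le0$ and $W\le DW$. Suppose that either}

{\it (a) $\re(\sqrt g\,V)$ does not take both signs on $M$, and is nonzero at some point of $\Sigma$ where $V>0$; or}

{\it (b) the saddle is $O(4)$ symmetric on the ball, $\im N(t)$ does not take both signs, and $\im N(1)\ne0$.}

{\it Then for every $c>0$ and every integer $d$, there is a $d$-dimensional space of real perturbations $u$ of the final 3-metric on which $W^{(2)}[u]\ge c\,\|u\|^2_{L^2}$.}

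For $W<0$, the condition $W\le DW$ says that $|W|$ grows no faster than the square of the final size. It holds at every stationary point. Hence {\it a smooth family of saddles obeying (a) or (b) has no local maximum of $W$ with $W\le0$}. In this class, nonlinear effects cannot stabilize the amplitude at any finite inhomogeneity. Case (a) includes every metric that is allowable in the sense of Ref.~\cite{KSW}, with $V=\Lambda>0$ and either branch of $\sqrt g$. Case (b) includes every saddle in FLT's constant lapse gauge with $N$ not real, whatever the potential.

The first step is to show that $\re\sqrt g<0$ at some point $x_0$ of $\Sigma$. The trace of the Einstein equation is $R=(\partial\varphi)^2+4V$. Substituting in (\ref{action}) gives $S_E=-\int_M\sqrt g\,V+DS_E$, and so
\begin{equation}
W-DW=\re\int_M\sqrt g\,V .
\end{equation}
In case (a), the left side is nonpositive and the integrand has one sign, so the claim follows. In case (b), our assumptions give $W\le\frac23W\le\frac23DW$. Then (\ref{sum}) implies $\im N(1)>0$, and $\re\sqrt g\propto-q\,\im N$ is again negative on $\Sigma$.

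It remains to prove that $\re\,\mathcal N<0$ at one boundary point is enough, whatever the complex metric does in the interior. We construct approximate gravitational waves concentrated near $x_0$, and compare them with exact solutions through (\ref{green}). The construction adapts geometrical optics~\cite{CB} and the standard analysis of Dirichlet-to-Neumann maps~\cite{LU}. Related positivity results for Riemannian metrics appear in Ref.~\cite{GW}.

We first need a bound on the exact solutions. The smooth solutions of $Lk=0$ form a Fr\'echet space, and perturbability says that the continuous map $k\mapsto k|$ is onto the space of smooth final data. By the open mapping theorem, there are an integer $m$ and a constant $c_0$ such that $k_u$ can always be chosen with
\begin{equation}
\sup_M|k_u|\le c_0\|u\|_{C^m}.
\label{open}
\end{equation}
No ellipticity is needed here.

Next, define the harmonic gauge vector $\Gamma_b[k]=\nabla^a\delta g_{ab}-\frac12\nabla_b\,\delta g^a{}_a$. Linearize the field equations in the form $R_{ab}=\partial_a\varphi\cdot\partial_b\varphi+Vg_{ab}$ and $\Box\varphi=V_{,\varphi}$. This expresses $Lk$ as a linear combination of $\nabla_{(a}\Gamma_{b)}$ and $Pk$, where $P$ is $\Box$ plus terms with at most one derivative. The linearized Bianchi identity reads
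\begin{equation}
P_1\Gamma\equiv\Box\Gamma_b+R_b{}^a\Gamma_a=\mathcal B(Pk),
\label{bianchi}
\end{equation}
with $\mathcal B$ a first order operator. Below, $\simeq$ denotes equality of Taylor series in $\tau$ at $\Sigma$. By Borel's lemma, every such series is that of a smooth function.

Choose a real function $\theta$ on $\Sigma$ with $d\theta\ne0$ and $\im\beta^i\,\partial_i\theta=0$ at $x_0$. Near $x_0$, solve $g^{ab}\partial_a\Theta\,\partial_b\Theta\simeq0$ with $\Theta|_\Sigma=\theta$, selecting the root
\begin{equation}
i\,n\cdot\partial\Theta=-|d\theta|\qquad\text{on }\Sigma .
\label{root}
\end{equation}
The root is simple, so the Taylor coefficients of $\Theta$ are determined recursively. At $x_0$ we have
\begin{equation}
\re(i\,\partial_\tau\Theta)=-|d\theta|\,\re\,\mathcal N>0 .\nonumber
\end{equation}
It follows that $|e^{i\omega\Theta}|\le e^{-c_1\omega|\tau|}$ near $x_0$, for some $c_1>0$ and all $\omega>0$. This is the only place where the sign of the volume element is used: it decides which root decays into $M$.

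Now set
\begin{equation}
k=e^{i\omega\Theta}\sum_{j=0}^J\omega^{-j}A_j,\qquad\Gamma[k]=e^{i\omega\Theta}\sum_{j=0}^{J+1}\omega^{1-j}\Gamma_j ,\nonumber
\end{equation}
and impose the transport equations $\mathcal TA_j+PA_{j-1}\simeq0$, with $A_{-1}=0$. The operator $\mathcal T$ is $2i\nabla^a\Theta\nabla_a$ plus a matrix. By (\ref{root}) it differentiates transversally to $\Sigma$, so each $A_j$ is determined by its boundary value, which is free. With these equations, $Pk\simeq\omega^{-J}e^{i\omega\Theta}PA_J$.

We take the scalar components of all the $A_j$ to vanish on $\Sigma$. For $A_0$ we take a nonzero real symmetric tensor $\kappa_{ij}$, supported near $x_0$, with no normal components, traceless and transverse to $d\theta$. Then $\Gamma_0=0$ on $\Sigma$. In general, with $\zeta=d\Theta$,
\begin{equation}
(\Gamma_j)_b=i\left[\zeta^a(A_j)_{ab}-\tfrac12\zeta_b(A_j)^a{}_a\right]+\Gamma_b[A_{j-1}] .\nonumber
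\end{equation}
The bracket can equal any covector, since trace reversal is invertible and contraction with $\zeta\ne0$ is onto. We can therefore choose the boundary values successively so that $\Gamma_j=0$ on $\Sigma$ for all $j\le J$.

The gauge condition propagates off the boundary. Comparing powers of $\omega$ in (\ref{bianchi}) gives $\mathcal T_1\Gamma_j+P_1\Gamma_{j-1}\simeq0$ for $j\le J$, where $\mathcal T_1$ is the transport operator of $P_1$. By induction, $\Gamma_j\simeq0$ for $j\le J$. All Taylor coefficients are supported within the support of $\kappa$, so we may cut off the amplitudes in $\tau$ and regard $k$ as a field on $M$. Since $|\tau|^be^{-c_1\omega|\tau|}=O(\omega^{-b})$ for every $b\geq0$, terms with vanishing Taylor series are negligible. Hence
\begin{equation}
\sup_M|Lk|=O(\omega^{1-J}).
\label{err}
\end{equation}

The final data of this wave are $u=e^{i\omega\theta}(\kappa+O(\omega^{-1}))$, and $\|u\|_{C^m}=O(\omega^m)$. Apply (\ref{green}) to $k$ and the exact solution $k_{\bar u}$, with $J=m+1$. By (\ref{open}) and (\ref{err}),
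\begin{equation}
\int_\Sigma\bar u\cdot\Pi k_u=\int_\Sigma u\cdot\Pi k_{\bar u}=\int_\Sigma\bar u\cdot\Pi k+O(1).\nonumber
\end{equation}
From (\ref{root}), $\delta K_{ij}=-\frac12\omega|d\theta|\kappa_{ij}e^{i\omega\theta}+O(1)$, whose leading term is traceless. Equations (\ref{Pi}) and (\ref{W2}) now give
\begin{equation}
W^{(2)}[u]=\frac\omega8\int_\Sigma\sqrt h\,|d\theta|\,\kappa_{ij}\kappa^{ij}+O(1).
\label{main}
\end{equation}

Finally, take $d$ such waves with disjoint supports. The same estimate applies to their linear combinations, and the cross terms are $O(1)$. For large $\omega$, the Hermitian form $W^{(2)}[u]-c\|u\|^2_{L^2}$ is therefore positive on their $d$-dimensional complex span. A real quadratic form has the same signature as its Hermitian extension. So the real and imaginary parts of these waves span a space containing $d$ independent real directions on which the form is positive. This proves the theorem.

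The argument extends to a saddle whose last stage is a real, globally hyperbolic Lorentzian spacetime, attached along a slice $\Sigma_0$ with continuous fields and momenta. We impose (a) with $\Sigma_0$ in place of $\Sigma$, and assume perturbability, by piecewise smooth solutions, only for the final data. The Lorentzian stage does not change $W$, and $DW=0$, so $\re\sqrt g<0$ somewhere on $\Sigma_0$. Build the waves there, and evolve their Cauchy data to $\Sigma$ in harmonic gauge, using $Pk=0$. For large $J$, these data violate the linearized constraints by an arbitrarily high power of $1/\omega$. Standard energy estimates then make $Lk$ arbitrarily small in the same sense, while $\|k|\|_{C^m}$ grows as a power of $\omega$ independent of $J$. Applying (\ref{green}) to $k$ and $\bar k$ in the Lorentzian region shows that $\re\int\bar k|\cdot\Pi k$ is the same on $\Sigma_0$ and $\Sigma$, up to $O(1)$. Thus (\ref{main}), with the integral taken over $\Sigma_0$, still holds, and there are infinitely many inverse Gaussian directions. This covers all perturbable real tunneling geometries~\cite{GH} with $V>0$, of any shape and topology.\\

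The obstruction found by FLT therefore owes nothing to homogeneity or to the neglect of backreaction. It does rely on a sign condition, which suppression does not supply. The saddle (\ref{sol}) meets every other hypothesis of the theorem, so both $\re(\sqrt g\,V)$ and $\im N$ must change sign on it. In particular, its contour is not of the constant lapse form. We have not shown that this saddle contributes to a Lorentzian path integral, since $W\le0$ is necessary for that but not sufficient. Its final data are also reached by a real solution, starting from a singularity at $\eta=0$, which would dominate if it were admitted. What we have shown is that a suppressed, stable, smooth beginning exists as a solution, and that any such beginning requires a change of sign.

\end{document}
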